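\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Nonconventional arrays along arbitrary polynomials]{The functional CLT for nonconventional arrays along arbitrary polynomials}
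\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove a functional central limit theorem (CLT) for
\[
\cS_N(t)=N^{-\frac12}\sum_{n=1}^{[Nt]}\big(F(\xi_{q_1(n,N)},\dots,\xi_{q_\ell(n,N)})-\bar F\big),
\]
where the $q_i$ are arbitrary integer valued polynomials which depend on $n$ and have nonconstant differences. Convergence holds along each residue class of $N$ modulo an explicit integer $M$ determined by the polynomials, and no smaller modulus works in general. This removes the arithmetic assumptions from a theorem of Hafouta. We also replace his polynomial mixing rate and moments of order above four by the conditions which are classical for ordinary sums. For a strictly stationary sequence and a Borel function $F$ with a square integrable envelope, it suffices that $\sum_p\phi(2^p)^{1/2}<\infty$, or that the sharp condition of Doukhan, Massart and Rio holds for the $\beta$-mixing coefficients. The limiting covariances are computed, and we determine when the limiting process vanishes.
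\end{abstract}
\maketitle

\section{Introduction}
Furstenberg's proof of Szemer\'edi's theorem \cite{Fu} started the study of the nonconventional averages
\[
\frac1N\sum_{n=1}^NT^{q_1(n)}f_1\cdots T^{q_\ell(n)}f_\ell ,
\]
and Bergelson \cite{Be} extended it to polynomial times. For indicator functions these averages count multiple recurrences, and one would like to know how the counts fluctuate. Central limit theorems for sums of $F(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$ along a mixing sequence $\{\xi_n\}$ were proved by Kifer \cite{K1} and by Kifer and Varadhan \cite{KV}. Hafouta and Kifer \cite{HK} then treated all polynomials in the single variable $n$.

In a nonconventional \emph{array} the times $q_i(n,N)$ also depend on the number $N$ of summands. Ergodic theorems for arrays appear in \cite{K2}, and a CLT for linear times in Chapter 3 of \cite{book}. The most general functional CLT known to us is that of Hafouta \cite{H}. It concerns polynomials with nonnegative coefficients, of which the linear ones satisfy a divisibility condition and any two nonlinear ones are ``linearly related'' or have ``exploding differences''. It also requires a moment of order $w>4$ and the mixing rate $\phi(n)=O(n^{-\theta})$ with $\theta>4w/(w-2)$. For other polynomials the existence of the limiting covariances is reduced in Section 6.3 of \cite{H} to a counting problem, which is left open.

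We settle the question for all polynomials. The limit need not exist: for the times $4n^2$ and $(2n+N)^2$ the variance depends on the parity of $N$. But periodicity is the only obstruction. We attach to the polynomials an integer $M$, prove the functional CLT along every residue class modulo $M$, and show that $M$ is the exact period. In particular, a family of polynomials satisfies the functional CLT for all the sequences and functions considered here if and only if $M=1$.

We also weaken the probabilistic hypotheses to those familiar from the case $\ell=1$, $q_1=n$. One choice is a second moment together with the logarithmic rate $\sum_p\phi(2^p)^{1/2}<\infty$, which goes back to Ibragimov \cite{Ib}. Another is the condition of Doukhan, Massart and Rio \cite{DMR} for $\beta$-mixing, which is already sharp for ordinary sums. For multiple recurrence, summable strong mixing coefficients suffice. As far as we know, these results are new even for the times $n,2n,\dots,\ell n$. If only pairs $(\xi_n,\xi_m)$ are assumed stationary, as in \cite{KV,H}, then centering by the constant $\bar F$ needs one more condition, and we find it exactly. On the scale used in \cite{H}, the requirement $\theta>4w/(w-2)$ becomes $\theta\ge w/(2w-2)$, which cannot be improved.

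The arithmetic part of the proof rests on the bound of Bombieri and Pila \cite{BP}, which has been used to prove CLT's in other settings, see \cite{KSX}. Where \cite{H} uses Stein's method, we return to martingale approximation, which was introduced for nonconventional sums in \cite{KV}. We need two maximal inequalities. The first comes from a dyadic decomposition in the spirit of \cite{Mc2,PU,MPU}, adapted here to summands that depend on several distant times. The second is a nonadapted relative of an inequality of Dedecker and Rio \cite{DR}; compare also \cite{DMV}.

Applications to digit expansions, Markov chains and multiple recurrence are given in Section \ref{SecApp}, together with the examples that prove sharpness. We do not claim that the logarithmic $\phi$-mixing rate is optimal, and we do not study rates of convergence.

\section{Limit theorems for nonconventional polynomial arrays}\label{SecRes}
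\subsection{Preliminaries}
Let $(\Omega,\cF,P)$ be a probability space with sub-$\sigma$-algebras $\cF_{k,l}$, $-\infty\le k\le l\le\infty$, which increase with the interval $[k,l]$. Denote by $\alpha(k),\beta(k),\phi(k)$ the suprema over $s$ of the strong mixing, absolute regularity and uniform mixing coefficients between $\cF_{-\infty,s}$ and $\cF_{s+k,\infty}$, see \cite{Br}. Then $2\alpha\le\beta\le\phi$. If $V$ is an $\cF_{s+k,\infty}$-measurable element of a Polish space, the total variation distance between its law and its conditional law given $\cF_{-\infty,s}$ is at most $\phi(k)$ almost surely, and at most $\beta(k)$ in mean.

Let $\xi_n$, $n\in\bbZ$, take values in a Polish space $(\cX,d)$. As in \cite{KV,H}, we assume only that
\begin{equation}\label{pair}
\xi_n\sim\mu\quad\text{and}\quad(\xi_n,\xi_m)\sim\mu_{m-n}.
\end{equation}
Sequences indexed by $n\ge0$ are allowed when only nonnegative times occur. We are given $\cF_{n-r,n+r}$-measurable $\cX$-valued approximations $\xi_{n,r}$, $r\ge0$, such that
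\begin{equation}\label{qual}
\lim_{r\to\infty}\sup_n\bbE\min\big(1,d(\xi_n,\xi_{n,r})\big)=0.
\end{equation}
Let $F:\cX^\ell\to\bbR$ be a Borel function with
\[
|F(x_1,\dots,x_\ell)|\le g(x_1)+\dots+g(x_\ell),\qquad g\ge1,\quad g\in L^2(\mu),
\]
and put $\bar F=\int F\,d\mu^\ell$. A function on $\cX^\ell$ is called \emph{elementary} if it is a finite sum of products $f_1(x_1)\cdots f_\ell(x_\ell)$ of bounded Borel functions.

For a random variable $Z$ let $Q_Z(u)=\inf\{t\ge0:P(|Z|>t)\le u\}$. We write $Q=Q_{g(\xi_0)}$ and
\[
\|Z\|_Q=\int_0^1Q_Z(u)Q(u)\,du .
\]
Thus $\|Z\|_1\le\|Z\|_Q\le\|g\|_{L^w(\mu)}\|Z\|_{w/(w-1)}$ for $w>1$. Let $\rho_2(r)$ and $\rho_Q(r)$ be the suprema of
\[
\|F(\zeta)-F(\zeta')\|_2\quad\text{and}\quad\|F(\zeta)-F(\zeta')\|_Q
\]
over all random vectors $\zeta,\zeta'$ in $\cX^\ell$ such that each pair $(\zeta_i,\zeta_i')$ has the law of $(\xi_n,\xi_{n,r'})$ for some $n$ and some $r'\ge r$. If $\xi_n$ is $\cF_{n,n}$-measurable we take $\xi_{n,r}=\xi_n$. Then $\rho_2=\rho_Q=0$, and no regularity of $F$ is required.

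\begin{assumption}\label{Mix}
One of the following three conditions holds.
\begin{itemize}
\item[$(\phi)$] $\sum_{p\ge0}\phi(2^p)^{1/2}<\infty$ and $\sum_{r\ge0}(r+1)^{-1/2}\rho_2(r)<\infty$.
\item[$(\beta)$] $\sum_{k\ge0}\int_0^{\beta(k)}Q^2(u)\,du<\infty$ and $\sum_{r\ge0}\rho_Q(r)<\infty$.
\item[$(\alpha)$] $F$ is elementary, $g$ is constant, $\sum_{k\ge0}\alpha(k)<\infty$ and $\sum_{r\ge0}\rho_Q(r)<\infty$.
\end{itemize}
\end{assumption}

Let $q_1,\dots,q_\ell\in\bbQ[x,y]$ take integer values on $\bbZ^2$. We keep the two standing conventions of \cite{H}: each $q_i$ depends on $x$, and $q_i-q_j$ is not constant for $i\ne j$. Nothing else is assumed about the polynomials. Put
\[
X_n=X_{n,N}=F(\xi_{q_1(n,N)},\dots,\xi_{q_\ell(n,N)}),\qquad
\cS_N(t)=N^{-\frac12}\sum_{n=1}^{[Nt]}(X_n-\bar F)
\]
for $t\in[0,1]$, and let $\bar X_n=X_n-\bbE X_n$. We call the numbers $q_i(n,N)$ the \emph{times} of $n$, and $\min_{i\ne j}|q_i(n,N)-q_j(n,N)|$ the \emph{gap} of $n$. The gap is infinite if $\ell=1$.

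\subsection{Resonances between the polynomials}
A triple $(c,a,e)\in\bbQ^3$ with $c\ne0$ is \emph{admissible} if $cx+ay+e$ is an integer for some integers $x,y$. For such a triple let $\pi(c,a,e)$ be the set of pairs $(i,j)$ for which
\begin{equation}\label{res}
q_j(cx+ay+e,y)=q_i(x,y)+v_{ij}
\end{equation}
identically, with a constant $v_{ij}$. This constant is necessarily an integer. Since the differences of the $q_i$ are not constant, each $i$ and each $j$ occurs in at most one pair.

Let $(\zeta_i,\zeta_j')\sim\mu_{v_{ij}}$ for $(i,j)\in\pi(c,a,e)$, let the other coordinates of $\zeta,\zeta'\in\cX^\ell$ have law $\mu$, and let all these pairs and single coordinates be independent. Define
\[
\cC(c,a,e)=\Cov\big(F(\zeta),F(\zeta')\big),\qquad
\lambda_{c,a}(s,t)=\operatorname{Leb}\{y\in[0,s]:cy+a\in[0,t]\}.
\]
Let $\cR$ be the set of all $(c,a)$ such that $\lambda_{c,a}(1,1)>0$ and $\pi(c,a,e)\ne\emptyset$ for some admissible triple $(c,a,e)$. It contains $(1,0)$. By Lemma \ref{Coef} it is finite and can be found by comparing coefficients. Write $c^*\ge1$ for the denominator of $c$, and set
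\[
M=\min\{M'\ge1:\ M'\in\bbZ,\ M'c^*a\in\bbZ\text{ for all }(c,a)\in\cR\}.
\]

\subsection{Limiting covariances and the CLT}
\begin{theorem}\label{VarThm}
Suppose that Assumption \ref{Mix} holds. For all $\nu\in\bbZ$ and $(c,a)\in\cR$ the limit
\begin{equation}\label{Sigma}
\Sigma_\nu(c,a)=\lim_{R\to\infty}\frac1{c^*}\sum_{e\in\frac1{c^*}\bbZ-a\nu}\Big(1-\frac{|e|}R\Big)^+\cC(c,a,e)
\end{equation}
exists and depends only on $\nu$ modulo $M$. As $N\to\infty$ with $N\equiv\nu\pmod M$,
\[
\Cov\big(\cS_N(s),\cS_N(t)\big)\longrightarrow b_\nu(s,t):=\sum_{(c,a)\in\cR}\Sigma_\nu(c,a)\lambda_{c,a}(s,t).
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{CLTthm}
Suppose that Assumption \ref{Mix} holds.

(i) As $N\to\infty$ with $N\equiv\nu\pmod M$, the random functions $\cS_N-\bbE\cS_N$ converge in distribution in $D[0,1]$ to a continuous centered Gaussian process $\eta_\nu$ with covariance $b_\nu$.

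(ii) Under $(\beta)$ or $(\alpha)$ we have $\sup_t|\bbE\cS_N(t)|\to0$, so that $\cS_N$ itself converges to $\eta_\nu$ along this residue class. The same is true under $(\phi)$ if $\{\xi_n\}$ is strictly stationary, or if
\begin{equation}\label{bias}
\lim_{k\to\infty}\sqrt k\int_0^{\phi(k)}Q(u)\,du=0.
\end{equation}
\end{theorem}

In particular, the full sequence $\cS_N-\bbE\cS_N$ converges if and only if the functions $b_\nu$ coincide. Whatever the value of $M$, the standardized variable $\cS_N(1)$ is asymptotically normal along the full sequence when its variance stays bounded away from $0$. The next result shows that the modulus is exact.

\begin{theorem}\label{ModThm}
Let $M'$ be a positive integer which is not divisible by $M$. There are a finitely dependent, strictly stationary sequence $\{\xi_n\}$ with finitely many values, an elementary function $F$ and an integer $\nu$ such that $\cS_N$ does not converge in distribution along $N\equiv\nu\pmod{M'}$.
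\end{theorem}

The question of when $\eta_\nu$ vanishes is answered in Section \ref{PosSec}.

\begin{remark}\label{Compare}
Let us compare this with Theorems 2.3.1 and 2.3.3 of \cite{H}. There $F$ is locally H\"older with exponent $\kappa$, $\xi_{n,r}=\bbE[\xi_n|\cF_{n-r,n+r}]$, and
\[
\phi(r)+\sup_n\|\xi_n-\xi_{n,r}\|_q^\kappa=O(r^{-\theta}).
\]
The moment assumption of \cite{H} (which we read as including $\xi_n\in L^v$) gives $g\in L^w(\mu)$ and, by H\"older's inequality, $\rho_2(r)=O(r^{-\theta})$. For $2\le w<\infty$, condition $(\phi)$ then holds if $\theta>1/2$. Since $\int_0^uQ=o(u^{1-1/w})$, condition \eqref{bias} holds if $\theta\ge w/(2w-2)$. Neither threshold can be lowered, see Section \ref{Sharp}.

The arithmetic assumptions of \cite{H} force $M=1$. Indeed, suppose that \eqref{res} holds with $(c,a)\in\cR$. The polynomials increase in $x\geq0$, so $c>0$, and for $i=j$ Lemma \ref{Coef} gives $(c,a)=(1,0)$. If $q_i\ne q_j$ are nonlinear, then \eqref{res} rules out exploding differences, so they are linearly related. Their top homogeneous parts then satisfy $Q_{j,k}(cy+a)=Q_{i,k}(y)=Q_{j,k}(c_{i,j}y)$ with $c_{i,j}>0$ and $Q_{j,k}$ strictly increasing on $[0,\infty)$, whence $a=0$. For linear polynomials $q_i=a_ix+b_iy$ we have $c^*a=(b_i-b_j)/\gcd(a_i,a_j)$, and the divisibility condition says that this is an integer. (In the arXiv version of \cite{H} that condition is printed with the $a_i$ and $b_i$ interchanged. The pair $2n$, $2n+N$ shows that it must be read as here.)
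\end{remark}

\subsection{Outline of the proofs}
In Section \ref{SecArith} we show that, apart from $o(N)$ exceptions, the times of $n$ and $m$ come close only when $(n,m)$ lies on a line $m=cn+aN+e$ with $(c,a)\in\cR$. Section \ref{SecExp} collects decoupling estimates. In Section \ref{SecMax} we expand $\bar X_n$ into martingale differences and prove that those far from the times of $n$ contribute little, even to the maximum of the partial sums. The remaining local part yields the covariances in Section \ref{SecCov} and the CLT in Section \ref{SecCLT}. Throughout, $N$ is large, and $C$ denotes constants that depend only on the data fixed above.

\section{Differences of bivariate polynomials}\label{SecArith}
For large $N$ the polynomials $\partial_xq_i(\cdot,N)$ and $(q_i-q_j)(\cdot,N)$, $i\neq j$, are nonzero. So each integer is a time of at most $C$ indices $n$. Moreover, $\{1,\dots,N\}$ splits into at most $C$ intervals on each of which all the times are strictly monotone and keep their order. We call these intervals \emph{regular}.

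\begin{lemma}\label{Small}
If $h\in\bbQ[x,y]$ is not constant, then for all $k\ge0$ and $N\ge1$,
\[
\#\{1\le n\le N:|h(n,N)|\le k\}\le C_h(k+1).
\]
\end{lemma}
\begin{proof}
We may assume that $h$ has integer coefficients and that $N$ is large. If $h$ depends on $x$, then $h(\cdot,N)$ takes each value at most $\deg h$ times. Otherwise $|h(n,N)|\ge N/2$, and the set is empty unless $N\le2k$.
\end{proof}

\begin{lemma}\label{Coef}
Fix $i$ and $j$. In \eqref{res} there are at most two possible values of $c$. The value of $c$ determines $a$, and $c$ and $v_{ij}$ determine $e$. If $i=j$ then $c=\pm1$.
\end{lemma}
\begin{proof}
Write $q_i=\sum_uA_u(y)x^u$ and $q_j=\sum_{u\le k}B_u(y)x^u$ with $B_k\ne0$, $k\ge1$. The coefficients of $x^k$ and $x^{k-1}$ give $c^kB_k=A_k$ and
\begin{equation}\label{second}
c^{k-1}\big(kB_k(y)(ay+e)+B_{k-1}(y)\big)=A_{k-1}(y)+v_{ij}\bbI_{\{k=1\}}.
\end{equation}
For two solutions with the same $c$, the polynomial $B_k(y)((a-a')y+e-e')$ is therefore constant, and it is zero if $v_{ij}=v'_{ij}$.
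\end{proof}

Let $\cL_k$ be the set of admissible triples with $(c,a)\in\cR$ for which $|v_{ij}|\le k$ for some $(i,j)\in\pi(c,a,e)$. It is finite by Lemma \ref{Coef}.

\begin{proposition}\label{Lines}
Fix $k$. All but $o(N)$ of the integer pairs $(n,m)\in[1,N]^2$ with
\[
\min_{i,j}|q_j(m,N)-q_i(n,N)|\le k
\]
satisfy $m=cn+aN+e$ for some $(c,a,e)\in\cL_k$.
\end{proposition}

We use the theorem of Bombieri and Pila \cite{BP}: an absolutely irreducible plane curve of degree $d\ge2$ has at most $C_{d,\ve}N^{1/d+\ve}$ integer points in $[0,N]^2$, with a constant that does not depend on the curve. A polynomial of degree $d$ which is irreducible over $\bbQ$ but not absolutely irreducible has at most $d^2$ rational zeros, by B\'ezout's theorem.

\begin{proof}[Proof of Proposition \ref{Lines}]
Call a pair exceptional if it lies on none of the stated lines. If the claim fails, there are $i,j$, $|v|\le k$ and $\delta>0$ such that, for infinitely many $N$, the polynomial
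\[
(x,z)\longmapsto q_j(z,N)-q_i(x,N)-v
\]
has at least $\delta N$ exceptional zeros. Factor it over $\bbQ$. The factors of degree at least two account for $O(N^{2/3})$ zeros, so some linear factor has at least $\delta'N$ exceptional zeros, with $\delta'>0$ fixed.

This line is neither horizontal nor vertical, because $q_i(\cdot,N)$ and $q_j(\cdot,N)$ are not constant. Write it as $z=c_Nx+s_N$. Consecutive integer points on it differ by $(c_N^*,c_N^*c_N)$, so the numerator and denominator of $c_N$ are bounded. After passing to a subsequence, $c_N=c$ is constant. Then $s_N\in\frac1{c^*}\bbZ$, $s_N=O(N)$, and
\begin{equation}\label{ident}
q_j(cx+s_N,N)=q_i(x,N)+v\quad\text{for all }x.
\end{equation}
Comparing coefficients as in \eqref{second} shows that $s_N$ is the value at $N$ of a fixed rational function over $\bbQ$. As $s_N=O(N)$, this function equals $ay+e+h(y)$, where $a,e\in\bbQ$ and $h(y)\to0$ at infinity. The numbers $h(N)$ have bounded denominators along our subsequence. So they vanish eventually, and $h=0$.

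Now \eqref{ident} gives $q_j(cx+ay+e,y)=q_i(x,y)+v$ for infinitely many $y$, and hence identically. The line contains $\delta'N$ integer points of $[1,N]^2$, so the triple is admissible and $\lambda_{c,a}(1,1)>0$. Thus $(c,a,e)\in\cL_k$, and these points were not exceptional.
\end{proof}

\section{Expectation estimates}\label{SecExp}
Write $\bbE_s=\bbE[\,\cdot\,|\cF_{-\infty,s}]$ for $s\in\bbZ$, let $\bbE_{-\infty}=\bbE$, and let $\bbE_\infty$ be the identity. For $J=(s,s']$ put $\Delta_J=\bbE_{s'}-\bbE_s$, and extend this additively to finite unions of intervals of integers. These operators are orthogonal projections in $L^2$, and $\Delta_J\Delta_{J'}=\Delta_{J\cap J'}$.

We recall some facts about rearrangements, see Chapter 2 of \cite{BS}. The quantity $\int_0^uQ_Z$ is subadditive in $Z$ and does not increase under conditional expectations. Since $Q$ is nonincreasing, $\|\cdot\|_Q$ is a norm with the same property. Call a family of variables $Z$ \emph{dominated} if $\int_0^uQ_Z\le C\int_0^uQ$ for all $u$, with a single constant $C$. Conditional expectations and sums of boundedly many terms preserve domination. A dominated family has uniformly integrable squares, and the inequalities of Hardy and Hardy--Littlewood give
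\begin{equation}\label{HL}
\bbE|ZZ'|\le C\|Z'\|_Q\quad\text{for every }Z'.
\end{equation}
The variables $F(\zeta)$, where all $\zeta_i\sim\mu$, form a dominated family. For any event $\Omega_0$ they satisfy
\begin{equation}\label{event}
\|F(\zeta)\bbI_{\Omega_0}\|_1\le\ell\int_0^{P(\Omega_0)}Q,\qquad
\|F(\zeta)\bbI_{\Omega_0}\|_Q\le\ell\int_0^{P(\Omega_0)}Q^2.
\end{equation}

Let $\gamma(k)$ be the supremum of $\|\Delta_{(s,s']}F(\xi_{n_1},\dots,\xi_{n_\ell})\|_Q$ over $-\infty\le s<s'\le\infty$ and all $n_1,\dots,n_\ell$ such that each $n_i$ is either at most $s-k$ or at least $s'+k$. This sequence is nonincreasing.

\begin{lemma}\label{Proj}
Under $(\beta)$ or $(\alpha)$ we have $\sum_{k\ge0}\gamma(k)<\infty$.
\end{lemma}
\begin{proof}
Put $r=[k/2]$, $\zeta=(\xi_{n_i})_i$ and $\zeta'=(\xi_{n_i,r})_i$. Split $\zeta'$ as $(U,V)$, where $U$ is $\cF_{-\infty,s}$-measurable and $V$ is $\cF_{s'+r,\infty}$-measurable. Let $W$ be the integral of $F(U,\cdot)$ against the law of $V$. Then $\bbE_sW=W$, and so
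\[
\|\Delta_{(s,s']}F(\zeta)\|_Q\le2\|\bbE_{s'}F(\zeta)-W\|_Q .
\]
If $s'=\infty$, the right side is at most $2\rho_Q(r)$. Let $s'<\infty$. Under $(\alpha)$, the inequality $\|\bbE_{s'}f(V)-\bbE f(V)\|_1\le4\alpha(r)\|f\|_\infty$ bounds the right side by $C(\alpha(r)+\rho_Q(r))$.

Under $(\beta)$ we use Berbee's lemma \cite[Chapter 5]{Rio}. On an extension of the probability space there is a copy $V^*$ of $V$, independent of $\cF_{-\infty,s'}$, such that $\Omega_0=\{V\ne V^*\}$ has probability at most $\beta(r)$. Put $\zeta''=(U,V^*)$, so that $W=\bbE_{s'}F(\zeta'')$. On a further extension choose $\zeta^*$ such that $(\zeta_i^*,\zeta_i'')$ has the law of $(\zeta_i,\zeta_i')$ for every $i$. Then
\[
|F(\zeta)-F(\zeta'')|\le|F(\zeta)-F(\zeta')|+|F(\zeta^*)-F(\zeta'')|+\big(|F(\zeta)|+|F(\zeta^*)|\big)\bbI_{\Omega_0}.
\]
By \eqref{event}, $\|\bbE_{s'}F(\zeta)-W\|_Q\le2\rho_Q(r)+2\ell\int_0^{\beta(r)}Q^2$.
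\end{proof}

Let $\chi(k)$ be the supremum of $|\bbE F(\xi_{n_1},\dots,\xi_{n_\ell})-\bar F|$ over all $n_1,\dots,n_\ell$ with mutual distances at least $k$. Write $\rho=\rho_2$ under $(\phi)$, and $\rho=\rho_Q$ otherwise.

\begin{lemma}\label{Dec}
(i) With $r=[k/3]$, we have $\chi(k)\le C\big(\rho(r)+\int_0^{\beta(r)}Q\big)$ under $(\phi)$ or $(\beta)$, and $\chi(k)\le C(\rho(r)+\alpha(r))$ under $(\alpha)$.

(ii) For every $\delta>0$ there are $k$ and an elementary function $G$ such that $\|F-G\|_{L^2(\mu^\ell)}\le\delta$ and $\|(F-G)(\xi_{n_1},\dots,\xi_{n_\ell})\|_2\le2\delta$ whenever the $n_i$ have mutual distances at least $k$.
\end{lemma}
\begin{proof}
Let $\zeta=(\xi_{n_i})_i$ and $\zeta'=(\xi_{n_i,r})_i$. Let $(\zeta^*_i,\zeta_i'')$, $1\le i\le\ell$, be independent copies of the pairs $(\zeta_i,\zeta_i')$. Thus $\zeta^*\sim\mu^\ell$. Under $(\alpha)$ the covariance inequality gives $|\bbE F(\zeta')-\bbE F(\zeta'')|\le C\alpha(r)$, which proves (i), and we take $G=F$ in (ii).

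In the other two cases the laws of $\zeta'$ and $\zeta''$ are within $\ell\beta(r)$ in total variation. So we can arrange that $P(\zeta'\ne\zeta'')\le\ell\beta(r)$. As in the preceding proof,
\[
\bbE|F(\zeta)-F(\zeta^*)|\le2\rho(r)+2\ell^2\int_0^{\beta(r)}Q,
\]
which proves (i). Choose an elementary $G$ with bounded Lipschitz factors and $\|F-G\|_{L^2(\mu^\ell)}\le\delta$. By the last estimate and \eqref{qual}, $(F-G)(\zeta)-(F-G)(\zeta^*)$ tends to $0$ in probability as $k\to\infty$, uniformly in the $n_i$. Its squares are uniformly integrable, so it tends to $0$ in $L^2$.
\end{proof}

\begin{lemma}\label{Prod}
Fix bounded Borel functions $f_1,\dots,f_h$, and let $\Pi=\prod_if_i(\xi_{n_i})$. The following hold uniformly in the $n_i$.

(i) $\|\Pi-\bbE_s\Pi\|_2\to0$ as $s-\max n_i\to\infty$, and $\|\bbE_s\Pi-\bbE\Pi\|_2\to0$ as $\min n_i-s\to\infty$.

(ii) Let the $n_i$ be divided into groups, possibly interlaced, at mutual distances at least $k$. Then $\bbE\Pi$ differs from the product of the expectations over the groups by $o(1)$ as $k\to\infty$.
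\end{lemma}
\begin{proof}
By \eqref{qual} and the density of bounded Lipschitz functions in $L^2(\mu)$,
\[
\sup_n\big\|f_i(\xi_n)-\bbE[f_i(\xi_n)|\cF_{n-r,n+r}]\big\|_2\to0\quad\text{as }r\to\infty.
\]
Together with $\alpha(k)\to0$ this gives (i). For (ii), cut the ordered times wherever two consecutive ones differ by at least $k$. Each group is a union of the resulting clusters. By (i), the expectation of $\Pi$ and the expectation over each group factor over the clusters up to $o(1)$.
\end{proof}

\section{Second moments and maximal inequalities}\label{SecMax}
For a finite sequence of random variables put
\[
\|Z\|_*=\Big\|\max_k\Big|\sum_{n\le k}Z_n\Big|\Big\|_2 .
\]
Let $J_p(t)$ be the dyadic interval $(2^pu,2^p(u+1)]$, $u\in\bbZ$, which contains $t$. Let $T_n^p$ be the union of the intervals $J_p(q_i(n,N))$, $1\le i\le\ell$, and their two neighbours of the same length. The sets $T_n^p$ increase with $p$. The set $T_n^p$ contains all integers within distance $2^p$ of the times of $n$, and only integers within distance $2^{p+1}$ of them. Define
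\[
D_n^p=\Delta_{T_n^p}X_n .
\]

\begin{proposition}\label{Loc}
Under Assumption \ref{Mix} there are numbers $\ve_p\to0$ with the following property. For all large $N$, all $p\ge1$, all $A\subset\{1,\dots,N\}$ and all real weights $|w_n|\le1$ supported in $A$,
\[
\|w\bar X\|_*\le C|A|^{1/2}\quad\text{and}\quad\|w(\bar X-D^p)\|_*\le\ve_p|A|^{1/2}.
\]
\end{proposition}

\subsection{Proof under $(\phi)$}\label{PhiSec}
Denote by $|w|$ the Euclidean norm of $w\in\bbR^N$. Let $\Lambda$ be the smallest constant such that $\|w\bar X\|_*\le\Lambda|w|$ for all $w$. It is finite for each $N$, and we shall bound it in terms of itself.

Fix $p\ge1$, an index $i$, an integer $o$ and a regular interval, and let $w$ be supported in that interval. Put $J(n)=J_p(q_i(n,N))+o2^p$. The level sets of $J(\cdot)$ in the regular interval are intervals with at most $2^p$ elements. They follow each other in the order of the $J$'s or in the opposite order. Let $w^J$ be the restriction of $w$ to $\{n:J(n)=J\}$, and let
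\[
Y_J=\max_k\Big|\Delta_J\sum_{n\le k}w_n^J\bar X_n\Big|.
\]
A partial sum of the variables $w_n\Delta_{J(n)}X_n$ consists of sums over complete level sets, which are martingale differences, and of one incomplete sum. Doob's inequality gives
\begin{equation}\label{Doob}
\big\|(w_n\Delta_{J(n)}X_n)_n\big\|_*\le5\Big(\sum_J\|Y_J\|_2^2\Big)^{1/2}.
\end{equation}
Trivially $\|Y_J\|_2\le C2^{p/2}|w^J|$. Now $D_n^p$ is a sum of terms $\Delta_{J(n)}X_n$ over $i\leq\ell$ and $|o|\le1$, with coefficients $0$ or $1$ chosen so that each interval is counted once. Hence, for every $w\in\bbR^N$,
\begin{equation}\label{near}
\|wD^p\|_*\le C2^{p/2}|w|.
\end{equation}

In the same way $D_n^{p+1}-D_n^p$ is a sum of such terms with $|o|\le3$, and now $J(n)$ lies at distance more than $2^p$ from all the times of $n$. So let $J=(s,s']$, and suppose that it has this property for all $n$ in the support of $w^J$. Put $r=2^{p-1}$, and let $X_n'$ be obtained from $X_n$ by replacing each $\xi_t$ by $\xi_{t,r}$. Then
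\[
\sum_{n\le k}w_n^J(X_n'-\bbE X_n)=f_k(U,V)
\]
for Borel functions $f_k$, an $\cF_{-\infty,s}$-measurable vector $U$ and an $\cF_{s'+r,\infty}$-measurable vector $V$. With $f=\max_k|f_k|$ we have
\[
\|f(U,V)\|_2\le\big(\Lambda+2^{p/2}\rho_2(r)\big)|w^J|.
\]
Let $P_s$ and $P_{s'}$ be the conditional laws of $V$ given $\cF_{-\infty,s}$ and $\cF_{-\infty,s'}$. The measure $|P_{s'}-P_s|$ has mass at most $4\phi(r)$ and is bounded by $P_{s'}+P_s$. By the Cauchy--Schwarz inequality,
\[
\max_k|\Delta_Jf_k(U,V)|^2\le\Big(\int f(U,\cdot)\,d|P_{s'}-P_s|\Big)^2\le4\phi(r)\,(\bbE_{s'}+\bbE_s)f^2(U,V).
\]
Taking expectations and returning from $X_n'$ to $X_n$, we obtain
\[
\|Y_J\|_2\le C\big(\phi(r)^{1/2}\Lambda+2^{p/2}\rho_2(r)\big)|w^J|.
\]
By \eqref{Doob}, for every $w\in\bbR^N$,
\[
\|w(D^{p+1}-D^p)\|_*\le C\big(\phi(2^{p-1})^{1/2}\Lambda+2^{p/2}\rho_2(2^{p-1})\big)|w|.
\]
Since $\rho_2(r)\to0$ and $\phi(r)\to0$, we have $D_n^p\to\bar X_n$ in $L^2$ as $p\to\infty$. Both $\phi(2^{p-1})^{1/2}$ and $2^{p/2}\rho_2(2^{p-1})$ are summable, by $(\phi)$ and the monotonicity of $\rho_2$. Thus there are $\delta_p\to0$, independent of $N$, such that
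\[
\|w(\bar X-D^p)\|_*\le\delta_p(\Lambda+1)|w|.
\]
With \eqref{near} this gives $\Lambda\le C2^{p/2}+\delta_p(\Lambda+1)$. Choosing $p$ with $\delta_p\le1/2$ shows that $\Lambda\le C$, and both assertions follow.\qed

\subsection{Proof under $(\beta)$ and $(\alpha)$}
\begin{lemma}\label{MaxLem}
Let $Z_1,\dots,Z_L$ belong to a dominated family, and let $\tau_1<\dots<\tau_L$ be integers. Suppose that
\[
\|\bbE_{\tau_i-k}Z_i\|_Q+\|Z_i-\bbE_{\tau_i+k}Z_i\|_Q\le\psi(k)\quad\text{for all }i\text{ and }k\ge0.
\]
Then $\|Z\|_*^2\le CL\sum_{k\ge0}\psi(k)$.
\end{lemma}
\begin{proof}
Put $\Psi=\sum_k\psi(k)$, $S_0=0$ and $S_k=Z_1+\dots+Z_k$. For $i\le j$ and $s=[(\tau_i+\tau_j)/2]$, by \eqref{HL},
\[
|\bbE Z_iZ_j|\le\bbE|(Z_i-\bbE_sZ_i)Z_j|+\bbE|Z_i\bbE_sZ_j|
\le C\psi(s-\tau_i)+C\psi(\tau_j-s).
\]
Hence $\bbE S_L^2\le CL\Psi$. Let $W_k=\bbE_{\tau_k}S_L$ and
\[
R_k=S_k-W_k=\sum_{i\le k}(Z_i-\bbE_{\tau_k}Z_i)-\sum_{i>k}\bbE_{\tau_k}Z_i,
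\]
so that $\|R_k\|_Q\le2\Psi$.

Suppose that $\max_i|W_i|\le x$ and $|S_k|>3x$. Let $k_0<k$ be the last index with $|S_{k_0}|\le2x$. Then $|R_i|>x$ for $k_0<i\le k$, and the sum of the $|Z_i|$ over these $i$ exceeds $x$. Therefore
\[
P(\max_k|S_k|>3x)\le P(\max_k|W_k|>x)+\frac1x\sum_i\bbE|Z_i|\bbI_{\{|R_i|>x\}}.
\]
Integrate against $2x\,dx$. Doob's inequality and \eqref{HL} give
\[
\tfrac19\|Z\|_*^2\le4\bbE S_L^2+2\sum_i\bbE|Z_iR_i|\le CL\Psi.\qedhere
\]
\end{proof}

Let $t_1\le\dots\le t_\ell$ be the ordered times of $n$. Put $s_0=-\infty$, $s_\ell=\infty$ and $s_j=[(t_j+t_{j+1})/2]$ for $0<j<\ell$. With $K=2^p$ we have
\[
\bar X_n-D_n^p=\sum_{j=1}^\ell Z_{n,j},\qquad Z_{n,j}=\Delta_{(s_{j-1},s_j]\setminus T_n^p}X_n .
\]
The set $(s_{j-1},s_j]\setminus T_n^p$ consists of at most one interval on each side of $t_j$. So the $Z_{n,j}$ are dominated. Moreover, each of $\bbE_{t_j-k}Z_{n,j}$ and $Z_{n,j}-\bbE_{t_j+k}Z_{n,j}$ is zero or has the form $\Delta_{(s,s']}X_n$. In the latter case $[s,s']$ is at distance at least $\max(k,K)$ from $t_j$. By the choice of the midpoints, it is at distance at least $\max(k,K)$ from the other times too. Hence
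\[
\|\bbE_{t_j-k}Z_{n,j}\|_Q+\|Z_{n,j}-\bbE_{t_j+k}Z_{n,j}\|_Q\le2\gamma(\max(k,K)).
\]
On a regular interval $t_j$ is a strictly monotone function of $n$. We apply Lemma \ref{MaxLem} to $w_nZ_{n,j}$, $n\in A$, for each $j$ and each regular interval, reversing the order of summation if necessary. This gives
\[
\|w(\bar X-D^p)\|_*^2\le C|A|\sum_{k\ge0}\gamma(\max(k,2^p)),
\]
and the last sum tends to $0$ as $p\to\infty$ by Lemma \ref{Proj}. The same argument, with $T_n^p$ replaced by the empty set and $K$ by $0$, bounds $\|w\bar X\|_*$.\qed

\subsection{The centering: proof of Theorem \ref{CLTthm} (ii)}
There is nothing to prove if $\ell=1$. By Lemma \ref{Small}, the $h$-th smallest gap among $n=1,\dots,N$ is at least $h/C-1$. Since $\chi$ is nonincreasing,
\[
\sup_t|\bbE\cS_N(t)|\le CN^{-1/2}\sum_{k=0}^N\chi(k).
\]
So it suffices to show that $\chi(k)=o(k^{-1/2})$. Under $(\beta)$ or $(\alpha)$, Lemma \ref{Dec} shows that $\chi$ is even summable. Under $(\phi)$ we have $\rho_2(r)=o(r^{-1/2})$, and the same lemma applies when \eqref{bias} holds.

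Now assume $(\phi)$ and strict stationarity. Let the $n_i$ have mutual distances at least $k$, put $L=[k/4]$, and let
\[
Y=\frac1L\sum_{h=1}^LF(\xi_{n_1+h},\dots,\xi_{n_\ell+h}).
\]
Define $\tilde Y$ in the same way, but using an independent copy of the whole system for each coordinate of $F$. Then $\bbE Y=\bbE F(\xi_{n_1},\dots,\xi_{n_\ell})$ and $\bbE\tilde Y=\bar F$.

The argument of Section \ref{PhiSec} uses only the piecewise monotonicity of the times, the $L^2$ bound on the summands, and the coefficients $\phi$ and $\rho_2$. So it applies to $Y$. It also applies to $\tilde Y$, since the product of $\ell$ independent systems has mixing coefficients at most $\ell\phi$ \cite[Chapter 6]{Br}. Thus $Y$ and $\tilde Y$ have variances $O(1/L)$.

Replace each $\xi_t$ by $\xi_{t,L}$. This produces variables $Y'$ and $\tilde Y'$ within $\rho_2(L)=o(L^{-1/2})$ of $Y$ and $\tilde Y$ in $L^2$. The $\ell$ blocks of approximations in $Y'$ are separated by at least $L$. So $Y'$ and $\tilde Y'$ can be coupled to agree outside an event of probability at most $\ell\phi(L)$. The Cauchy--Schwarz inequality shows that $\delta=|\bbE Y'-\bbE\tilde Y'|$ satisfies
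\[
\delta\le C\phi(L)^{1/2}L^{-1/2}+\ell\phi(L)\delta.
\]
Hence $\delta=o(L^{-1/2})$, and $\chi(k)=o(k^{-1/2})$.\qed

\section{Limiting covariances}\label{SecCov}
\subsection{Existence: proof of Theorem \ref{VarThm}}
Write $\Gamma(n,m)=\bbE\bar X_n\bar X_m$. These numbers are uniformly bounded.

\begin{lemma}\label{Along}
Let $(c,a,e)$ be admissible and let $\delta>0$. With a number of exceptions which is bounded in $N$, all integer pairs $(n,m)\in[1,N]^2$ with $m=cn+aN+e$ satisfy $|\Gamma(n,m)-\cC(c,a,e)|\le\delta$.
\end{lemma}
\begin{proof}
Consider the $2\ell$ times of $n$ and $m$ as polynomials in $(n,N)$. The difference of two of them is constant only for the pairs in $\pi(c,a,e)$. By Lemma \ref{Small}, for any fixed $k$ all other differences exceed $k$ in absolute value, except for boundedly many $n$. By Lemma \ref{Dec} (ii), we may replace $F$ by an elementary function at an arbitrarily small cost, both in $\Gamma(n,m)$ and in $\cC(c,a,e)$. For an elementary function the assertion follows from \eqref{pair} and Lemma \ref{Prod} (ii).
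\end{proof}

Fix $s,t\in[0,1]$. All sums below run over $1\le n\le Ns$ and $1\le m\le Nt$. Put $\Gamma^p(n,m)=\bbE D_n^pD_m^p$ and
\[
\Phi_R(n,m)=\sum_{(c,a)\in\cR}\Big(1-\frac{|m-cn-aN|}R\Big)^+.
\]
By Proposition \ref{Loc},
\[
\Big|\sum w_nw'_m(\Gamma-\Gamma^p)(n,m)\Big|\le C\ve_pN
\]
for all complex weights of modulus at most $1$. The function $(1-|x|/R)^+$ is the Fourier transform of a probability measure. So each term of $\Phi_R$ is an average of such products $w_nw'_m$, and uniformly in $R$,
\begin{equation}\label{Fejer}
\Big|\sum(1-\Phi_R)(\Gamma-\Gamma^p)\Big|\le C\ve_pN.
\end{equation}

The bounded function $\Gamma^p(n,m)$ vanishes unless $T_n^p$ meets $T_m^p$, in which case two of the times of $n$ and $m$ differ by at most $2^{p+2}$. By Proposition \ref{Lines}, all but $o(N)$ of these pairs lie on the finitely many lines given by $\cL_{2^{p+2}}$. Fix such a line $m=cn+aN+e$, and fix $R$. By Lemma \ref{Small}, only the term $(c,a)$ of $\Phi_R$ can be nonzero on it, apart from boundedly many points. At the other points $|1-\Phi_R|\le|e|/R$. Therefore
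\[
\limsup_{N\to\infty}\frac1N\Big|\sum(1-\Phi_R)\Gamma^p\Big|\le\frac{C_p}R .
\]
Combine this with \eqref{Fejer}, and let $R\to\infty$ and then $p\to\infty$. We get
\begin{equation}\label{strip}
\lim_{R\to\infty}\limsup_{N\to\infty}\Big|\Cov(\cS_N(s),\cS_N(t))-\frac1N\sum\Phi_R\Gamma\Big|=0.
\end{equation}

Now let $N\equiv\nu\pmod M$ and $(c,a)\in\cR$. The values of $m-cn-aN$ lie in $\frac1{c^*}\bbZ-a\nu$, a set which depends only on $\nu$ modulo $M$. For each $e$ in this set, the integers $n$ with $cn+aN+e\in\bbZ$ form one residue class modulo $c^*$. So the corresponding line contains $N\lambda_{c,a}(s,t)/c^*+O(1)$ of our pairs. By Lemma \ref{Along},
\[
\frac1N\sum\Phi_R\Gamma\longrightarrow b_{\nu,R}(s,t):=\sum_{(c,a)\in\cR}\Sigma_{\nu,R}(c,a)\lambda_{c,a}(s,t),
\]
where $\Sigma_{\nu,R}(c,a)$ is the expression under the limit in \eqref{Sigma}.

By \eqref{strip}, the upper and lower limits of the covariances along the residue class are both within $o(1)$ of $b_{\nu,R}(s,t)$ as $R\to\infty$. Hence the covariances converge, and $b_{\nu,R}(s,t)$ has the same limit. Finally, the $\lambda_{c,a}$ are the distribution functions of nonzero measures spread uniformly on segments of distinct lines, so they are linearly independent. Thus each coefficient $\Sigma_{\nu,R}(c,a)$ converges.\qed

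\subsection{The period: proof of Theorem \ref{ModThm}}
Choose $(c,a)\in\cR$ with $M'c^*a\notin\bbZ$. In particular $a\ne0$. Choose also an admissible $(c,a,e)$ and $(i,j)\in\pi(c,a,e)$, and put $v=v_{ij}$. Let $\omega_n$ be independent symmetric signs, and set
\[
\xi_n=(\omega_{n+v},\omega_n),\qquad F_1(x)=x_i^{(1)},\qquad F_2(x)=x_j^{(2)},
\]
where the superscripts denote the two components. For an admissible $(c,a,e')$, the number $(\cC^{F_1+F_2}-\cC^{F_1}-\cC^{F_2})(c,a,e')$ counts how many of the identities
\[
q_j(cx+ay+e',y)=q_i(x,y)+v,\qquad q_i(cx+ay+e',y)=q_j(x,y)-v
\]
hold. By Lemma \ref{Coef}, the first holds exactly when $e'=e$. If the second holds, then composing it with \eqref{res} gives
\[
q_i\big(c^2x+(c+1)ay+ce+e',y\big)=q_i(x,y).
\]
Lemma \ref{Coef} yields $c^2=1$, $(c+1)a=0$ and $ce+e'=0$. So $c=-1$, and again $e'=e$.

Consequently $(\Sigma_\nu^{F_1+F_2}-\Sigma_\nu^{F_1}-\Sigma_\nu^{F_2})(c,a)$ is nonzero if and only if $c^*(a\nu+e)\in\bbZ$. By admissibility this holds for some $\nu$, and then it fails for $\nu+M'$. For one of the three functions we thus have $b_\nu\ne b_{\nu+M'}$. By Theorem \ref{CLTthm}, whose proof does not use the present one, $\cS_N$ has two different limit laws along $N\equiv\nu\pmod{M'}$.\qed

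\subsection{Positivity of the asymptotic variance}\label{PosSec}
We associate a weakly stationary sequence with the array. Call $q_i$ \emph{slow} if $\partial_xq_i$ is a constant $a_i$. Divide the other indices into classes, two indices being in the same class when $q_j(x,y)-q_i(x+e,y)$ is constant for some $e\in\bbZ$. In a class $A$ write
\[
q_i(x,y)=q_A(x+e_i,y)+v_i,\qquad e_i,v_i\in\bbZ.
\]
The $e_i$ in a class are distinct. Take independent copies $\xi^{(i)}$ and $\xi^{(A,k)}$, $k\in\bbZ$, of the sequence $\xi$. (If $\xi$ is one-sided, use a weak limit point of its shifts, which has the same laws \eqref{pair}.) Let $U_n$ be the value of $F$ at the vector whose $i$-th coordinate is
\[
\xi^{(i)}_{a_in}\ \text{ if $q_i$ is slow},\qquad \xi^{(A,n+e_i)}_{v_i}\ \text{ if }i\in A.
\]

\begin{theorem}\label{PosThm}
Suppose that Assumption \ref{Mix} holds. The limit
\[
\sigma^2=\lim_{R\to\infty}R^{-1}\Var(U_1+\dots+U_R)
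\]
exists, and the following hold for every $\nu$.

(i) The process $\eta_\nu$ vanishes identically if and only if $\sigma^2=0$.

(ii) If $a=0$ for all $(c,a)\in\cR$, then $D^2=b_\nu(1,1)$ vanishes if and only if $\sigma^2=0$.

(iii) If $\sum_{e\in\bbZ}|e\,\cC(1,0,e)|<\infty$, then $\sigma^2=0$ if and only if $U_n-\bar F=Z_{n+1}-Z_n$ for a weakly stationary sequence $\{Z_n\}$.
\end{theorem}
\begin{proof}
If $q_i$ is not slow, then $q_i(x+e,y)-q_i(x,y)$ is constant only for $e=0$. So for $e\in\bbZ$ the set $\pi(1,0,e)$ consists of two kinds of pairs. These are the pairs $(i,i)$ with $q_i$ slow, for which $v_{ii}=a_ie$, and the pairs $(i,j)$ in one class with $e_i=e_j+e$, for which $v_{ij}=v_j-v_i$. Hence $\Cov(U_n,U_{n+e})=\cC(1,0,e)$, and $\sigma^2=\Sigma_\nu(1,0)$ by \eqref{Sigma}.

Only finitely many $y\in[0,1]$ satisfy $cy+a=y$ for some $(c,a)\in\cR\setminus\{(1,0)\}$. Every other $y$ has a neighbourhood in which, by the formula for $b_\nu$,
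\[
\Var(\eta_\nu(t)-\eta_\nu(s))=\sigma^2|t-s|.
\]
Since $\eta_\nu$ is continuous and starts at $0$, this proves (i). In case (ii) we have $b_\nu(t,t)=tD^2$, so (ii) follows from (i). Part (iii) is the classical coboundary criterion for weakly stationary sequences, see \cite[Proposition 8.3 and Theorem 8.6]{Br}.
\end{proof}

This extends the criteria of \cite{HK} and \cite[Section 6.4]{H}. The hypothesis in (ii) cannot be dropped, even for linear polynomials with nonnegative coefficients and $M=1$. Take the times $n,\,2n+N,\,3n$ and $\xi_n=(\omega_n,\omega_{n+1},\omega_{n+2})$, and choose $F$ so that
\[
X_n=\omega_n+(\omega_{2n+N}+\omega_{2n+N+1})-(\omega_{3n}+\omega_{3n+1}+\omega_{3n+2}).
\]
Then $\sum_{n\le N}X_n$ is bounded, while $\sigma^2=6$. In such cases $D^2$ has to be computed from Theorem \ref{VarThm}.

\section{The functional CLT via martingale approximation}\label{SecCLT}
In this section we prove Theorem \ref{CLTthm} (i).

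\subsection{Tightness}
For an interval $I\subset\{1,\dots,N\}$ put
\[
W_I=|I|^{-1/2}\max_k\Big|\sum_{n\in I,\,n\le k}\bar X_n\Big|.
\]
It suffices to show that the variables $W_I^2$ are uniformly integrable, over all large $N$ and all $I$. This implies tightness and the continuity of all limit processes, see Theorems 8.4 and 15.5 of \cite{Bi}. By Proposition \ref{Loc}, it is enough to prove this with $\bar X_n$ replaced by $D_n^p$, for each fixed $p$.

Decompose $D_n^p$ into the terms $\Delta_{J(n)}X_n$ of Section \ref{PhiSec}, and restrict $n$ to a regular interval and a residue class modulo $2^p$. The intervals $J(n)$ are then distinct and monotonically ordered. We obtain boundedly many dominated sequences, each of which is a martingale difference sequence in the direct or the reverse order. By truncation, such a sequence is the sum of a bounded martingale difference sequence and one whose terms are uniformly small in $L^2$. Burkholder's inequality in $L^4$ for the first part and Doob's inequality for the second give the uniform integrability.

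\subsection{Finite dimensional distributions}
Let $w$ be a linear combination of indicators of intervals $[0,t]$ with $|w|\le1$. Put $w_n=w(n/N)$ and $S=\sum_nw_n\bar X_n$. Let $N\to\infty$ in the given residue class. By Theorem \ref{VarThm}, $\bbE S^2/N$ has a limit $\varsigma^2$, and we must show that $S/\sqrt N$ converges to the centered normal law with variance $\varsigma^2$.

We use McLeish's theorem \cite{Mc1} in the following form. If $Y_{N,k}$ is a martingale difference array with $\bbE\max_kY_{N,k}^2\to0$ and $\sum_kY_{N,k}^2\to\varsigma^2$ in probability, then $\sum_kY_{N,k}$ converges to that normal law.

\emph{The martingale.} Fix $p$, and put $K=2^p$ and $H=K^2$. By averaging over $s_0\in\{1,\dots,H\}$, we can choose $s_0$ so that at most $CN/K$ indices $n$ have a time within distance $2K$ of $s_0+H\bbZ$. Let $A$ consist of the remaining indices whose gap is at least $\sqrt N$. By Lemma \ref{Small}, the complement of $A$ has at most $CN/K$ elements for large $N$.

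The points of $s_0+H\bbZ$ cut $\bbZ$ into blocks $B$ of length $H$. Let $A_B$ be the set of $n\in A$ that have a time in $B$. This time is unique, and
\[
|A_B|\le CH,\qquad\sum_B|A_B|\le\ell N.
\]
The variables
\[
Y_B=\Delta_B\sum_{n\in A_B}w_nD_n^p
\]
are martingale differences. For $n\in A$ the set $T_n^p$ is covered by the blocks that contain the times of $n$. So $\sum_BY_B=\sum_{n\in A}w_nD_n^p$, and Proposition \ref{Loc} gives
\begin{equation}\label{mart}
\Big\|S-\sum_BY_B\Big\|_2\le C(\ve_p+K^{-1/2})\sqrt N.
\end{equation}
For fixed $p$ the $Y_B$ are dominated, and at most $\ell N$ of them are nonzero. Hence
\begin{equation}\label{lind}
\bbE\max_BY_B^2=o(N).
\end{equation}

\emph{The sum of squares.} Let $\tilde B$ be the block $B$ extended by $[N^{1/3}]$ on both sides, and put
\[
V_B=\Delta_{\tilde B}\sum_{n\in A_B}w_nX_n .
\]
For $n\in A_B$ and large $N$ we have $T_n^p\cap\tilde B=T_n^p\cap B$. Thus $V_B-Y_B$ is the projection by $\Delta_{\tilde B}$ of $\sum_{n\in A_B}w_n(\bar X_n-D_n^p)$. By Proposition \ref{Loc}, $\|V_B-Y_B\|_2^2\le\ve_p^2|A_B|$ and $\|V_B\|_2^2\le C|A_B|$. Therefore
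\begin{equation}\label{squares}
\bbE\Big|\sum_BY_B^2-\sum_BV_B^2\Big|\le C\ve_pN.
\end{equation}
We claim that, for fixed $p$,
\begin{equation}\label{LLN}
\bbE\Big|\sum_B(V_B^2-\bbE V_B^2)\Big|=o(N).
\end{equation}

Let $0<\delta<1/H$, and take $G$ from Lemma \ref{Dec} (ii). Let $n\in A_B$, and let $t$ be its time in $B$. In $G(\xi_{q_1(n,N)},\dots,\xi_{q_\ell(n,N)})$ integrate against $\mu$ the variables whose times exceed $t$, and call the result $G^+$. Let $G^-$ be obtained by integrating also the variable with time $t$. Put $G_{n,B}=G^+-G^-$. The distances between the times of $n$, and from them to the endpoints of $\tilde B$, tend to infinity. So Lemmas \ref{Dec} and \ref{Prod} give
\[
\|\Delta_{\tilde B}X_n-G_{n,B}\|_2\le3\delta
\]
for all large $N$, uniformly in $n$ and $B$. With $V_B'=\sum_{n\in A_B}w_nG_{n,B}$ we get $\sum_B\|V_B-V_B'\|_2^2\le C\delta^2HN$, and so
\[
\bbE\Big|\sum_BV_B^2-\sum_B(V_B')^2\Big|\le C\delta H^{1/2}N.
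\]

Each $(V_B')^2$ is a linear combination, with bounded coefficients, of boundedly many products of the kind considered in Lemma \ref{Prod}. The factors come from a fixed finite list and are evaluated at the times of the indices in $A_B$. For a given $B$ and $k\ge1$, only $O(k)$ blocks $B'$ involve a time within distance $k$ of these. For all other $B'$, the covariance of $(V_B')^2$ and $(V'_{B'})^2$ tends to $0$ uniformly as $k\to\infty$, by Lemma \ref{Prod} (ii). At most $\ell N$ blocks contribute, so $\Var\sum_B(V_B')^2=o(N^2)$. Letting $\delta\to0$ proves \eqref{LLN}.

\emph{Conclusion.} Since $\bbE\sum_BY_B^2=\|\sum_BY_B\|_2^2$, the estimates \eqref{mart}, \eqref{squares} and \eqref{LLN} give
\[
\limsup_{N\to\infty}\bbE\Big|\frac1N\sum_BY_B^2-\varsigma^2\Big|\le C(\ve_p+2^{-p/2}).
\]
Let $p=p(N)$ tend to infinity so slowly that \eqref{lind} still holds and the last expectation tends to $0$. McLeish's theorem applies to $Y_B/\sqrt N$, and by \eqref{mart} $S/\sqrt N$ has the same limit. The Cram\'er--Wold device completes the proof.\qed

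\begin{remark}
Under $(\beta)$ and $(\alpha)$, the proofs of Theorems \ref{VarThm} and \ref{CLTthm} (i) use mixing only through $\alpha(k)\to0$, Lemma \ref{Proj} and Lemma \ref{Dec} (ii). For continuous $F$ the conclusion of Lemma \ref{Dec} (ii) always holds: approximate $F$ by a step function on a large compact product set. So these two results also hold for every continuous $F$ when $\alpha(k)\to0$ and $\sum_k\gamma(k)<\infty$.
\end{remark}

\section{Applications and examples}\label{SecApp}
\subsection{Digits, Markov chains and multiple recurrence}
The digits of the base $m$ expansion under Lebesgue measure, and those of the continued fraction expansion under the Gauss measure, are strictly stationary and exponentially $\phi$-mixing. Theorem \ref{CLTthm} therefore applies to all our polynomials with positive values and to every Borel $F$ with a square integrable envelope. In particular it applies to the number of $n\le Nt$ for which the digits at the places $q_i(n,N)$ take prescribed values.

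For a stationary Markov chain with transition probability $\Pi$ we have $\beta(k)=\int\|\Pi^k(x,\cdot)-\mu\|_{TV}\,d\mu(x)$. If these numbers are summable, the theorem covers all bounded Borel $F$, with no Doeblin condition. If $g\in L^w(\mu)$ with $w>2$, it suffices that $\sum_k\beta(k)^{1-2/w}<\infty$.

Finally, let $\{\xi_n\}$ be any stationary sequence with summable strong mixing coefficients. By $(\alpha)$, the theorem applies to the number of $n\le Nt$ with $\xi_{q_i(n,N)}\in A_i$ for all $i$, where $A_1,\dots,A_\ell$ are arbitrary Borel sets.

\subsection{Two families of polynomials}
For $q_1=4n^2$ and $q_2=(2n+N)^2$ we find $\cR=\{(1,0),(1,\frac12),(1,-\frac12)\}$ and $M=2$. If the $\xi_n$ are independent symmetric signs and $F=x_1+x_2$, then $\Var\cS_N(1)$ equals $3$ for even $N$ and $2$ for odd $N$.

For $q_1=n+N^2$ and $q_2=2n+N^2$ we have $M=1$, so the whole sequence converges. These two polynomials are not linearly related in the sense of \cite{H}, and their differences do not explode.

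\subsection{Sharpness of the conditions}\label{Sharp}
The mixing condition in $(\beta)$ is sharp already for $\ell=1$ and $q_1=n$. For every $\theta>1$, Doukhan, Massart and Rio \cite{DMR} construct a stationary Markov chain with uniform marginals on $[0,1]$ and $\beta(k)\asymp k^{-\theta}$ which has the following property. For a nonincreasing $F\ge1$ in $L^2$ with $\int_0^1u^{-1/\theta}F^2(u)\,du=\infty$, the variables $\cS_N(1)$ have no Gaussian limit. For such $F$, the divergence of this integral is exactly the failure of $(\beta)$.

The exponent $1/2$ in the approximation part of $(\phi)$ is also sharp. For $\xi_n=\sum_{k\ge1}\omega_{n+k}/k$ with independent symmetric signs, and $F(x)=x$, we have $\phi(k)=0$ for $k\ge1$ and $\rho_2(r)=O(r^{-1/2})$. But $\Var\cS_N(1)$ grows at least like $\log^2N$.

It remains to show that \eqref{bias} cannot be weakened under \eqref{pair}. Let $Q\ge1$ be a nonincreasing, right continuous function in $L^2(0,1)$, and let $1\ge a_n\downarrow0$. Let $\xi_k=(\omega_k,u_k)$ have the uniform law $\mu$ on $\{-1,1\}\times(0,1)$. Take
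\[
q_1=n^2,\qquad q_2=n^2+n,\qquad q_3=n^2+2n,
\]
and let the triple $(\xi_{q_1},\xi_{q_2},\xi_{q_3})$ have the density
\[
1+\omega\omega'\omega''\,\bbI_{\{u''<a_n\}}
\]
with respect to $\mu^3$, at the point $((\omega,u),(\omega',u'),(\omega'',u''))$. These triples, $n\ge1$, occupy the disjoint intervals $[n^2,(n+1)^2)$. Make them independent of each other and of the remaining $\xi_k$, which are also independent.

Any two of the $\xi_k$ are independent, so \eqref{pair} holds. At most one triple meets both $(-\infty,s]$ and $[s+k,\infty)$, and its index satisfies $2n\ge k$. Hence $\phi(k)\le a_{\lceil k/2\rceil}$ for the natural $\sigma$-algebras. For $F=\omega\omega'\omega''Q(u'')$ we have $\bar F=0$, the $X_n$ are independent with bounded variances, and
\[
\bbE\cS_N(1)=N^{-1/2}\sum_{n=1}^N\int_0^{a_n}Q(u)\,du .
\]
By monotonicity this tends to $0$ if and only if $\sqrt n\int_0^{a_n}Q\to0$. So whenever a prescribed rate and envelope violate \eqref{bias}, convergence to a centered limit can fail.

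In particular, let $\theta<w/(2w-2)$, $a_n=n^{-\theta}$ and $Q(u)=u^{-1/w'}$, with $w'$ slightly larger than $w$. Then $Q\in L^w$ and $\cS_N(1)\to\infty$ in probability. In terms of the real variables $\omega_kQ(u_k)$, the function $F$ can be taken locally Lipschitz with linear growth. The threshold $\theta\ge w/(2w-2)$ of Remark \ref{Compare} is therefore optimal in the setting of \cite{H}.

\end{document}
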